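\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\sm}{\mathrm{sm}}

\title[Rational curves of large self-intersection]{Rational curves of large self-intersection on elliptic K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baltes' theorem that the rational curves on a complex elliptic K3 surface have unbounded self-intersection. The proof is a single intersection-theoretic estimate. It applies to all elliptic fibrations alike and uses neither monodromy nor torsion multisections. We also recover the Zariski density of the lifted curves in $\PP(\Omega_X)$.
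\end{abstract}

\maketitle

\section{Introduction}

Every complex projective K3 surface contains infinitely many rational curves. The last cases were settled by Chen--Gounelas--Liedtke \cite{CGL}, who also raised the following problem.

\begin{question*}
Are the self-intersection numbers of the rational curves on a projective K3 surface always unbounded?
\end{question*}

Baltes \cite[Theorem 1.1]{Baltes} proved that they are if the surface is elliptic. The purpose of this note is to give a simpler proof of his theorem. We obtain it in a quantitative form.

\begin{theorem}\label{thm:main}
There is an absolute constant $p_0$ such that, for every prime $p\ge p_0$, every elliptic K3 surface $X\to\PP^1$ contains a rational curve $R_p$ with $R_p^2\ge p^2$. In particular $R_p^2\to\infty$.
\end{theorem}

The construction of the curves goes back to Bogomolov--Tschinkel \cite{BT}, and was developed by Hassett \cite{Hassett} and Tayou \cite{Tayou}. One takes a twist $Y$ of $X$ on which all multisections have large degree, finds a rational multisection $R\subset Y$, and maps it to $X$ by fiberwise multiplication. The difficulty is to control the image, which might be no more than a section. Baltes does so through an analytic theory of \emph{quasi-torsion} multisections. He then finds a rational multisection which is not quasi-torsion in three separate cases. For non-isotrivial fibrations he uses global monodromy and a theorem of Hassett. For most isotrivial ones he uses local monodromy and the Hurwitz formula. For the remaining ones he changes the fibration.

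We avoid all of these steps by choosing $R$ well, namely of minimal degree with respect to a suitable nef class. If $d$ is its degree over $\PP^1$, Riemann--Roch then forces its multiplicities to be $O(\sqrt d)$, see Sections \ref{sec:defect} and \ref{sec:existence}. In Section \ref{sec:producing} we show that the self-intersection of its push-forward under multiplication by $n$ is at least
\[
2(n^2-1)d^2-O(n^2d^{3/2}).
\]
The main term is the class of the divisor of $n$-torsion points, and the error is bounded by the ramification divisor of the multiplication map. Even if $R$ covers its image $d$ times, this is enough for Theorem \ref{thm:main}. Besides textbook surface theory we need only the existence of twists and the theorem of Bogomolov--Mumford, on which the earlier proofs rely as well. We do not assume that $X$ has infinitely many rational curves.

The second main result of \cite{Baltes} concerns the bundle $\PP(\Omega_X)$ of rank one quotients of $\Omega_X$. If $\tilde C\to X$ is the normalization of a curve, the image of $\Omega_X|_{\tilde C}\to\Omega_{\tilde C}$ is such a quotient, and it defines the \emph{lift} $\tilde C\to\PP(\Omega_X)$.

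\begin{theorem}[{\cite[Theorem 1.2]{Baltes}}]\label{thm:lifts}
On an elliptic K3 surface $X$, no proper Zariski closed subset of $\PP(\Omega_X)$ contains the lifts of all rational curves.
\end{theorem}

In Section \ref{sec:lifts} we derive this from Theorem \ref{thm:main} by the argument that Bogomolov \cite{Bogomolov} used for surfaces of general type. Section \ref{sec:applications} recovers the two applications given in \cite{Baltes}.

\smallskip
\noindent\textbf{Notations:} Surfaces are complex, K3 surfaces are projective, and elliptic fibrations need not have a section. A rational curve is an integral curve of geometric genus $0$. The letter $F$ denotes a fiber. A multisection is an integral curve $R$ whose degree $R.F$ is positive. For $\QQ$-divisors, $D\le D'$ means that $D'-D$ is effective.

\section{Background on twists and rational curves}\label{sec:background}

\subsection{Multiplication maps}
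We refer to \cite[Chapter 11]{Huybrechts} for the following facts. An elliptic K3 surface $Y\to\PP^1$ has at most $24$ singular fibers, and each fiber has a component of multiplicity one. The relatively minimal model $J^n(Y)$ of $\operatorname{Pic}^n$ of the generic fiber is again an elliptic K3 surface. The Jacobian $J=J^0(Y)$ has a zero section $O$, with $O^2=-2$. The locus $J^{\sm}$ where $J\to\PP^1$ is smooth is a group scheme, and $Y^{\sm}$ and $J^n(Y)^{\sm}$ are torsors under it.

For $n\ge1$, sending $y\in Y_t$ to $\oO_{Y_t}(ny)$ defines a rational map
\[
g_n\colon Y\dashrightarrow J^n(Y)
\]
of degree $n^2$ over $\PP^1$. An \'etale local section of $Y$ and its image identify both surfaces locally with $J$, and $g_n$ with the multiplication $[n]$. So $g_n$ restricts to a morphism $Y^{\sm}\to J^n(Y)^{\sm}$, and on $Y^{\sm}\times_{\PP^1}Y^{\sm}$ we have
\begin{equation}\label{eq:difference}
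g_n(y)-g_n(y')=n(y-y').
\end{equation}
For a multisection $R$ of degree $d$, let $g_n(R)$ be the closure of the image of $R\cap Y^{\sm}$. We put $g_{n*}R=\nu\, g_n(R)$, where $\nu$ is the degree of $R\dashrightarrow g_n(R)$. Then $g_{n*}R.F=d$, and hence $\nu\le d$.

\subsection{Twists}
The elliptic K3 surfaces whose Jacobian is identified with $J$ are classified by the Tate--Shafarevich group of $J$, which is isomorphic to
\[
\operatorname{Br}(J)\cong(\QQ/\ZZ)^{22-\rho(J)}\neq0.
\]
Here $[J^n(Y)]=n[Y]$, and a class is zero exactly when the fibration has a section. See \cite[Sections 11.5 and 18.1]{Huybrechts}.

\begin{lemma}\label{lem:twist}
For every elliptic K3 surface $X$ and every prime $p$ there is an elliptic K3 surface $Y$ with $J^p(Y)\cong X$ on which all multisections have degree divisible by $p$.
\end{lemma}

\begin{proof}
The equation $p\beta=[X]$ has two solutions that differ by an element of order $p$. One of them, say $[Y]$, has order divisible by $p$. A multisection of degree $d$ on $Y$ gives a section of $J^d(Y)$. Thus $d[Y]=0$, and $p$ divides $d$.
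\end{proof}

\subsection{Linear systems}
A nef and big divisor on a K3 surface has a base point free multiple \cite[Section 2.3]{Huybrechts}. Our only source of rational curves is the following classical result.

\begin{theorem}[{Bogomolov--Mumford, see \cite[Section 2.3]{BT} or \cite{LL}}]\label{thm:BM}
Every nonzero effective divisor on a K3 surface is linearly equivalent to a sum of rational curves.
\end{theorem}

\section{The defect of a multisection}\label{sec:defect}

Let $Y\to\PP^1$ be an elliptic K3 surface. In each fiber we choose, once and for all, a component of multiplicity one. Let $\Theta_1,\dots,\Theta_r$ be the fiber components that were not chosen, and put
\[
Y^\circ=Y^{\sm}\setminus(\Theta_1\cup\dots\cup\Theta_r).
\]
The fibers of $Y^\circ$ are connected, and $Y\setminus Y^\circ$ is the union of the $\Theta_i$ and a finite set.

The $\Theta_i$ are $(-2)$-curves, and their intersection matrix is negative definite by Zariski's lemma. Hence $r\le20$ and the off-diagonal entries are $0$ or $1$, so only finitely many matrices occur. There is therefore an absolute constant $a\ge1$ such that
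\begin{equation}\label{eq:norms}
a^{-1}\|N\|^2\le -N^2\le a\|N\|^2
\end{equation}
for all $N=\sum x_i\Theta_i$ with $x_i\in\QQ$, where $\|N\|=\max|x_i|$ and $\|0\|=0$.

Given a multisection $R$, there is a unique $\QQ$-combination $N_R$ of the $\Theta_i$ such that
\[
\bar R=R+N_R
\]
is orthogonal to all $\Theta_i$. This is Mumford's pull-back \cite{Mumford}. It satisfies $\bar R.R=\bar R^2=R^2-N_R^2$. Moreover $N_R$ is effective. Indeed, write $N_R=N_+-N_-$ with $N_\pm\ge0$ having no common component. Then $0\ge -R.N_-=N_R.N_-\ge -N_-^2$, so $N_-=0$.

\begin{definition}
The \emph{defect} of a multisection $R$ is
\[
\mu(R)=\max\Bigl\{\|N_R\|,\ \max_{y\in R}\operatorname{mult}_yR\Bigr\}\ge1.
\]
\end{definition}

If all fibers are irreducible, then $\bar R=R$ and the defect is just the largest multiplicity of a point of $R$.

\section{Existence of rational multisections of small defect}\label{sec:existence}

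Minimal effective classes are represented by rational curves, as observed in \cite[Section 2.3]{BT}. A related degree reduction is used in \cite{Zou} on supersingular K3 surfaces. Here we measure the degree by a class that ignores the $\Theta_i$.

\begin{proposition}\label{prop:small}
There is an absolute constant $c\ge1$ such that every elliptic K3 surface $Y$ has a rational multisection $R$ with $\mu(R)\le c\sqrt{R.F}$.
\end{proposition}

\begin{proof}
Let $H$ be a smooth hyperplane section. The class $\bar H$ is zero on the $\Theta_i$ and positive on all other integral curves. Rational multisections exist, by Theorem \ref{thm:BM} applied to $H$. Since a multiple of $\bar H$ is integral, we can choose one, $R$, for which $R.\bar H$ is minimal. Put $d=R.F$, split $N=N_R$ into its integral and fractional parts, and consider the divisor
\[
L=R+\lfloor N\rfloor-F=\bar R-F-\{N\}.
\]
It satisfies $L.F=d>0$ and $L.\bar H<R.\bar H$. If $|L|$ were nonempty, it would contain a sum of rational curves. One of these would be a multisection, contradicting the minimality of $R$. The system $|-L|$ is empty too, because $F$ is nef. Riemann--Roch now gives
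\[
0>L^2=R^2-N^2-2d+\{N\}^2 .
\]
A point of multiplicity $m$ on $R$ satisfies $m(m-1)\le2p_a(R)=R^2+2$. Together with \eqref{eq:norms} this yields
\[
m(m-1)+a^{-1}\|N\|^2\le R^2+2-N^2<2d+a+2 .
\]
So $m$ and $\|N\|$ are both at most an absolute constant times $\sqrt d$.
\end{proof}

\section{Producing curves of large self-intersection}\label{sec:producing}

We first compute the effect of $g_n$ on curves that stay inside $Y^\circ$. The formula is a version of the quadraticity of the canonical height, compare \cite{Shioda}.

\begin{lemma}\label{lem:formula}
Let $\Gamma,\Gamma'$ be smooth multisections of $Y$ of degrees $e,e'$, which are contained in $Y^\circ$ and satisfy $g_n(\Gamma)\ne g_n(\Gamma')$. Then
\[
g_{n*}\Gamma\,.\,g_{n*}\Gamma'=n^2\,\Gamma.\Gamma'+2(n^2-1)ee'.
\]
\end{lemma}

\begin{proof}
Let $G\subset J^{\sm}$ be the open subgroup scheme formed by the identity components of the fibers. The $n$-torsion points of an elliptic curve add up to zero, so $[n]^*O-n^2O$ is principal on the generic fiber of $G$. As all fibers of $G$ are integral, this divisor is linearly equivalent to a multiple of $F$. Its degree on $O$ is $-2+2n^2$, because $[n]$ is the identity on $O$. Thus
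\begin{equation}\label{eq:torsion}
[n]^*O\sim n^2O+2(n^2-1)F\qquad\text{on }G.
\end{equation}

The complete curve $\Gamma\times_{\PP^1}\Gamma'$ is flat of degree $ee'$ over $\PP^1$. Since the fibers of $Y^\circ$ are connected, $\delta(y,y')=y-y'$ maps it to $G$. By \eqref{eq:difference} we have equalities of schemes
\[
\delta^*O=\Gamma\times_Y\Gamma',\qquad \delta^*[n]^*O=\Gamma\times_{J^n(Y)}\Gamma'.
\]
These are finite, of lengths $\Gamma.\Gamma'$ and $g_{n*}\Gamma.g_{n*}\Gamma'$. Now pull \eqref{eq:torsion} back by $\delta$ and take degrees.
\end{proof}

An arbitrary multisection can be moved into $Y^\circ$, at a cost bounded by its defect.

\begin{proposition}\label{prop:estimate}
Let $R\subset Y$ be a multisection of degree $d\ge2$ and defect $\mu$. Then for all $n\ge1$,
\[
(g_{n*}R)^2\ge2(n^2-1)d^2-144\,\mu n^2d .
\]
\end{proposition}

\begin{proof}
Resolve $g_n$ by a sequence of point blow-ups $b\colon Z\to Y$ which is an isomorphism over $Y^{\sm}$, and let $f\colon Z\to J^n(Y)$ be the resulting morphism. Choose $24$ distinct fibers of $Y$ that include all singular ones, and let $F$ be one of them. Denote their sum by $B_Y$, and the sum of the corresponding fibers of $J^n(Y)$ by $B$. Then $b^*B_Y=f^*B$ and $f_*f^*B=n^2B$. We compare $g_{n*}R$ with
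\[
P=f_*b^*D,\qquad\text{where } D=\bar R+F=R+N_R+F .
\]

\emph{Step 1: $P^2\ge2(n^2-1)d^2$.} The $\QQ$-divisor $D$ is effective. We have $D.\Theta_i=0$, and $D$ has degree $d$ on the chosen component of each fiber. Since $\bar R^2\ge R^2\ge-2$, we also have $D.R=\bar R^2+d\ge0$ and $D^2=\bar R^2+2d>0$. So $D$ is nef and big, and some integral multiple $kD$ is base point free. By Bertini's theorem, general members $\Gamma,\Gamma'\in|kD|$ are smooth multisections of degree $kd$. They miss the $\Theta_i$ and any given finite set, so they lie in $Y^\circ$, and their images under $g_n$ are distinct. Thus $kP\sim g_{n*}\Gamma\sim g_{n*}\Gamma'$, and Lemma \ref{lem:formula} gives the claim. We also see that $P$ is nonnegative on all fiber components and has degree $d$ on a fiber.

\emph{Step 2: $0\le P-g_{n*}R\le3\mu n^2B$.} Let $E_j\subset Z$ be the total transform of the $j$-th exceptional curve and $\tilde R$ the strict transform of $R$. Then $b^*R=\tilde R+\sum m_jE_j$ with $0\le m_j\le\mu$, because multiplicities do not increase under blowing up. Put $K=\sum E_j$. As $N_R+F\le2\mu B_Y$, we get
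\begin{equation}\label{eq:vertical}
0\le b^*D-\tilde R\le\mu K+2\mu f^*B .
\end{equation}
Now $K$ is the only effective canonical divisor of $Z$, and $J^n(Y)$ has trivial canonical bundle. Hence $K$ is the ramification divisor of $f$. Let $E$ be a component of $K$ that $f$ does not contract, and let $\epsilon$ be the ramification index along $E$. Then $E$ has coefficient $\epsilon-1$ in $K$. Since $f(E)$ is a component of $B$, it has coefficient at least $\epsilon$ in $f^*B$. Therefore $f_*K\le f_*f^*B=n^2B$, and the claim follows by applying $f_*$ to \eqref{eq:vertical}.

Finally, $P+g_{n*}R$ is nonnegative on all components of $B$, and $(P+g_{n*}R).B=48d$. By Step 2,
\[
P^2-(g_{n*}R)^2=(P+g_{n*}R).(P-g_{n*}R)\le 3\mu n^2\cdot48d ,
\]
and Step 1 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $p_0=(288c)^2$ and let $p\ge p_0$ be prime. Take $Y$ as in Lemma \ref{lem:twist} and $R\subset Y$ as in Proposition \ref{prop:small}, so that $d=R.F\ge p_0$. For $n\ge2$, Proposition \ref{prop:estimate} gives
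\[
(g_{n*}R)^2\ge n^2d^2\Bigl(\frac32-\frac{144c}{\sqrt d}\Bigr)\ge n^2d^2 .
\]
Since $g_{n*}R=\nu\,g_n(R)$ with $\nu\le d$, it follows that
\begin{equation}\label{eq:final}
g_n(R)^2\ge n^2\qquad\text{for all }n\ge2 .
\end{equation}
The curve $R_p=g_p(R)\subset J^p(Y)\cong X$ is rational, being dominated by $R$, and it satisfies $R_p^2\ge p^2$.
\end{proof}

\section{Zariski density of the lifts}\label{sec:lifts}

Theorem \ref{thm:main} provides infinitely many rational curves, so Theorem \ref{thm:lifts} is a consequence of the following statement.

\begin{proposition}\label{prop:lifts}
The lifts of any infinite set of rational curves on a K3 surface $X$ have Zariski dense union in $\PP(\Omega_X)$.
\end{proposition}

We use a theorem of Jouanolou \cite{Jouanolou}. For completeness we recall its standard proof, see also \cite{Ghys}.

\begin{lemma}[Jouanolou]\label{lem:jouanolou}
Let $M$ be a line bundle on a smooth projective surface $S$. Suppose that $0\neq\omega\in H^0(S,\Omega_S\otimes M)$ pulls back to zero on the normalizations of infinitely many integral curves $C_i$. Then some nonconstant rational function on $S$ is constant on all but finitely many $C_i$.
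\end{lemma}

\begin{proof}
The homologically trivial divisors supported on the $C_i$ form a group of infinite rank. The line bundle of such a divisor is flat, so the divisor has local meromorphic equations $h_\alpha$ with constant ratios. The forms $dh_\alpha/h_\alpha$ glue to a closed meromorphic $1$-form whose residue is the given divisor. These forms span a vector space $W$ of infinite dimension.

If $h$ is a local equation of some $C_i$, then $h$ divides $dh\wedge\omega$. So $\eta\mapsto\eta\wedge\omega$ maps $W$ to the finite-dimensional space $H^0(S,K_S\otimes M)$. Take linearly independent $\eta_1,\eta_2$ in the kernel. Both are proportional to $\omega$, so $\eta_1=u\eta_2$ for a nonconstant rational function $u$. Differentiating gives $du\wedge\eta_2=0$, so $du$ is proportional to $\omega$ as well. Hence $u$ is constant on each $C_i$ that is neither a pole of $u$ nor a zero of $\omega$.
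\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lifts}]
Otherwise infinitely many of the lifts lie on one irreducible surface in $\PP(\Omega_X)$, which must dominate $X$. Let $S$ be a resolution of this surface and $q\colon S\to X$ the projection. Note that $K_S$ is effective. Let $M^{-1}$ be the kernel of the tautological quotient $q^*\Omega_X\to\oO(1)$. The composite
\[
\omega\colon M^{-1}\to q^*\Omega_X\to\Omega_S
\]
is nonzero, since $q$ is generically \'etale. By the definition of the lifts, it pulls back to zero on their strict transforms $C_i\subset S$.

After blowing up $S$, the function from Lemma \ref{lem:jouanolou} becomes a morphism to $\PP^1$. It has only finitely many singular fibers, so some $C_i$ is a connected component of a smooth fiber. This is a smooth rational curve with $C_i^2=0$. Thus $C_i$ is nef and $K_S.C_i=-2$, which is impossible because $K_S$ is effective.
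\end{proof}

\section{Applications}\label{sec:applications}

As in \cite{Baltes}, the density of the lifts implies the elliptic case of a theorem of Kobayashi \cite{Kobayashi}.

\begin{corollary}
An elliptic K3 surface $X$ has $H^0(X,\operatorname{Sym}^n\Omega_X)=0$ for $n>0$.
\end{corollary}

\begin{proof}
This is the space of sections of $\oO(n)$ on $\PP(\Omega_X)$. Along the lift of a rational curve, $\oO(1)$ is a subsheaf of $\Omega_{\PP^1}$ and so has negative degree. Every section therefore vanishes on all these lifts, and is zero by Theorem \ref{thm:lifts}.
\end{proof}

If one takes the existence of infinitely many rational curves from \cite{CGL}, Proposition \ref{prop:lifts} extends Theorem \ref{thm:lifts} and this corollary to all K3 surfaces. Another algebraic proof of the vanishing is given in \cite{CG}.

A multisection is called \emph{torsion} if any two of its points in the same smooth fiber differ by a torsion point. Chen--Lewis \cite[Theorem 1.6]{CL} showed that an elliptic K3 surface with a non-torsion rational multisection has an analytically dense union of rational curves. Baltes verified their hypothesis after a possible change of fibration. Our estimate verifies it for the given fibration.

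\begin{corollary}
Every elliptic fibration on a K3 surface $X$ has a non-torsion rational multisection. Consequently the rational curves on $X$ have dense union in the analytic topology.
\end{corollary}

\begin{proof}
Suppose that the multisection $R_p=g_p(R)$ from the proof of Theorem \ref{thm:main} is torsion. By \eqref{eq:difference}, so is $R$. Each of the finitely many components of $R\times_{\PP^1}R$ has uncountably many points, so a single integer $n\ge2$ kills all differences of points of $R$ in smooth fibers. Then $g_n(R)$ is a section, and $g_n(R)^2=-2$ contradicts \eqref{eq:final}.
\end{proof}

\end{document}
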